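# On the largest empty ball of a planar critical super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X_t\}_{t\ge0}$ be a two-dimensional critical super-Brownian motion started from $\theta$ times the Lebesgue measure. Let $R_1(D)$ be the radius of the largest ball, centered anywhere in a rectangle $D$, that $X_1$ does not charge. We prove that for $r>0$,
$$\lim_{\theta\to\infty}\mathbb P\Big((4\pi\theta)^{\frac18+\frac14\log\frac43}\,e^{\sqrt{\pi\theta}}\,R_1(D)<r\Big)=\mathbb E\big[e^{-\kappa r^{-4}Z(D)}\big],$$
where $\kappa\in(0,\infty)$ and $Z$ is a critical Gaussian multiplicative chaos. For Poisson initial data, we deduce the exact window of intensities in which empty unit balls disappear from a region of diffusive size, and the limit law inside that window.

## 1. Introduction and Main results

### 1.1. Introduction

This paper is about the holes in the support of the critical super-Brownian motion (SBM) in $\mathbb R^2$. This is the measure-valued Markov process determined by
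$$\mathbb E_\mu\big[e^{-\langle X_t,\phi\rangle}\big]=e^{-\langle\mu,w_t\rangle},\qquad \partial_tw=\tfrac12\Delta w-w^2,\quad w_0=\phi\ge0. \tag{1.1}$$
We write $\lambda$ for the Lebesgue measure, $\mathrm{PRM}(\theta\lambda)$ for the Poisson random measure of intensity $\theta\lambda$, $B(x,r)$ for an open ball, and $B(r):=B(0,r)$. For a compact set $D$, the radius of the largest empty ball centered in $D$ is
$$R_t(D):=\max_{x\in D}\operatorname{dist}(x,\operatorname{supp}X_t).$$

Earlier work on empty balls fixes the center. Révész [18] raised the question for the critical branching Wiener process, and Hu [11] proved part of his conjectures. Xiong and Zhang [19] treated the SBM in every dimension. In the plane they showed that
$$\lim_{t\to\infty}\mathbb P_{\mathrm{PRM}(\lambda)}\big(R_t(\{0\})\ge r\sqrt t\big)=e^{-A_2(r)},\qquad A_2(r):=-\log\mathbb P_\lambda\big(X_1(B(r))=0\big).$$
Branching random walks were then treated in [20, 21]. For the probability of hitting one small ball, see [5, 13].

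Once the center is free, the question becomes a covering problem: how large must the population be to come within a given distance of every point? In the plane, the events that two balls are empty are correlated on all scales, so the one-ball probability does not determine the answer.

The closest solved problem is the planar cover time of Brownian motion or random walk. Its first order was found by Dembo, Peres, Rosen and Zeitouni [6], its second order by Belius and Kistler [2], and tightness by Belius, Rosen and Zeitouni [3]. Limit laws were obtained in 2026 by Louidor and Saglietti [15], Zhou [22], and Dembo, Rosen and Zeitouni [7]. The standard tools there are excursion counts and the isomorphism with the Gaussian free field. Neither is available for $X_1$, and I know of no published result on the covering problem for the planar SBM.

We solve this problem at the level of the limit law. The main tool is the conditional probability that a given ball will be empty, which is an explicit continuous martingale.

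Several ingredients are borrowed. The scheme of change of measure, barrier and derivative martingale comes from the theory of log-correlated extremes; see Aïdékon [1], Madaule [16], and Bramson, Ding and Zeitouni [4]. Gaussian fluctuations at high density go back to Holley and Stroock [10]. The logarithmic decay in Lemma 2.1 is classical [9, 13], and our supersolution is of the kind used by Lalley and Zheng [12].

### 1.2. Main Results

Let $\{G_a(x):a\ge0,\ x\in\mathbb R^2\}$ be the continuous centered Gaussian field with
$$\mathbb E[G_a(x)G_b(y)]=2\int_{e^{-(a\wedge b)}}^1e^{-|x-y|^2/4s}\,\frac{ds}s .$$
By a rectangle we mean a compact rectangle with nonempty interior. For a rectangle $D$, put
$$Z_a(D):=\int_D(G_a(x)+2a)^+e^{-G_a(x)-a}dx,\qquad Z(D):=\lim_{a\to\infty}Z_a(D).$$
This is the critical chaos construction of Duplantier, Rhodes, Sheffield and Vargas [8]. Lemma 3.7 verifies for our kernel that the limit exists in probability and that $0<Z(D)<\infty$ a.s. Set
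$$\gamma:=\frac18+\frac14\log\frac43,\qquad \varepsilon_\theta:=(4\pi\theta)^{-\gamma}e^{-\sqrt{\pi\theta}}.$$

**Theorem 1.1.** *There is a constant $\kappa\in(0,\infty)$ such that, for all rectangles $D_1,\dots,D_J$ with disjoint interiors and all $r_1,\dots,r_J>0$,*
$$\lim_{\theta\to\infty}\mathbb P_{\theta\lambda}\big(R_1(D_j)<r_j\varepsilon_\theta,\ 1\le j\le J\big)=\mathbb E\exp\Big\{-\kappa\sum_{j=1}^Jr_j^{-4}Z(D_j)\Big\}.$$

**Remark 1.1.** Equivalently, the variables $R_1(D_j)/\varepsilon_\theta$ converge jointly in law to $(\kappa Z(D_j)/\mathbf e_j)^{1/4}$, where the $\mathbf e_j$ are standard exponential variables, independent of each other and of $Z$. Hence the largest empty ball centered in $\bigcup_jD_j$ has its center in $D_1$ with limiting probability $\mathbb E[Z(D_1)/\sum_jZ(D_j)]$. The constant $\kappa$ is obtained as a limit, and we have no closed form for it.

The next theorem concerns the Poisson initial data of [18, 19].

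**Theorem 1.2.** *If $\theta\to\infty$ and $\theta/t\to0$, then Theorem 1.1 holds under $\mathbb P_{\mathrm{PRM}(\theta\lambda)}$ with $R_t(\sqrt tD_j)/\sqrt t$ in place of $R_1(D_j)$. In particular, if $y\in\mathbb R$ and*
$$\sqrt{4\pi\theta}=\log t-\Big(\frac12+\log\frac43\Big)\log\log t+y, \tag{1.2}$$
*then for every rectangle $D$,*
$$\lim_{t\to\infty}\mathbb P_{\mathrm{PRM}(\theta\lambda)}\big(R_t(\sqrt tD)<1\big)=\mathbb E\exp\{-\kappa e^{-2y}Z(D)\}.$$

**Remark 1.2.** For a random walk covering a planar region of area of order $t$, the coefficient of $\log\log t$ corresponding to that in (1.2) is $\frac12$; see [15]. The additional $\log\frac43$ comes from the nonlinearity in (1.1), through the behaviour of $A_2(r)$ as $r\to0$.

Section 2 contains estimates for the hitting probability and the moments. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4.

## 2. Preliminaries

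The letter $C$ denotes a constant that may change from line to line. Let $p_t$ and $P_t$ be the kernel and semigroup of $\frac12\Delta$, and let $q_t(x):=t^{-1}e^{-|x|/\sqrt t}$. We often use the elementary bounds $p_{ct}\le C_cq_t$ and $P_sq_t\le Cq_{s+t}$. The mean value theorem gives
$$|p_{t-s}(x-y)-p_t(x)|\le C\Big(\frac{|y|}{\sqrt t}+\frac st\Big)e^{|y|/\sqrt t}q_t(x),\qquad 0\le s\le t/2. \tag{2.1}$$

We recall three standard facts; see [14, 17].

*Scaling.* Under $\mathbb P_{\theta\lambda}$, the process $\{c^{-2}X_{c^2t}(c\,\cdot)\}_{t\ge0}$ has the law of $X$ for every $c>0$.

*Clusters.* Under $\mathbb P_\mu$, $X$ is the sum of the atoms, called clusters, of a Poisson process with intensity $\int\mu(dx)\mathbb N_x$. The canonical measures satisfy $\mathbb N_x(X_t\ne0)=1/t$.

*Martingale problem.* There is a martingale measure $\mathcal M$ such that, for smooth rapidly decreasing $\phi_s(x)$,
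$$\langle X_s,\phi_s\rangle=\langle X_0,\phi_0\rangle+\int_0^s\langle X_a,\partial_a\phi_a+\tfrac12\Delta\phi_a\rangle\,da+\int_0^s\!\!\int\phi\,d\mathcal M. \tag{2.2}$$
The last term is a continuous martingale with bracket $2\int_0^s\langle X_a,\phi_a^2\rangle da$.

Define
$$u_t(x):=\mathbb N_x\big(X_t(B(1))>0\big),\qquad m_t:=\int u_t\,d\lambda=A_2(t^{-1/2}).$$
The function $u$ is positive, radial, at most $1/t$, and solves the equation in (1.1) for $t>0$. By [5, Theorem 3.3(b)], $\mathbb P_{\delta_0}(X_1(B(R)^c)>0)\le CR^2e^{-R^2/2}$ for $R>2$. Hence $u_1\le Cp_2$, and by scaling
$$\mathbb N_x\big(X_t(B(z,\sqrt t))>0\big)\le Cq_t(x-z). \tag{2.3}$$

**Lemma 2.1.** *There is $c_0\in\mathbb R$ such that, with $k=\log t\ge4$:*

*(i) $|\nabla^ju_t|\le Ck^{-1}t^{-j/2}q_t$ for $j=0,1,2$;*

*(ii) $|u_t-m_tp_t|\le Ck^{-2}q_t$;*

*(iii) as $t\to\infty$,*
$$\frac{4\pi}{m_t}=k-2\log\tfrac43\,\log k+c_0+o(1),\qquad \frac{t\|u_t\|_2^2}{m_t}=\frac1k+O\Big(\frac{\log k}{k^2}\Big).$$

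*Proof.* (i) Let $h=t(1+1/k)$, $w=Ak^{-1}p_h$ and $z=|x|^2/2h$. Then
$$\partial_tw-\tfrac12\Delta w+w^2=\frac w{kh}\Big[\Big(1-\frac1k\Big)z-2+\frac A{2\pi}e^{-z}\Big].$$
For large $A$, this is nonnegative for $t\ge t_0:=e^2$, and $w_{t_0}\ge Cp_{t_0+1}\ge u_{t_0}$. By comparison, $u_t\le Ck^{-1}p_{2t}$ for $t\ge t_0$. The bounds for $j=1$ and then $j=2$ follow by differentiating Duhamel's formula on $[t/2,t]$ and using $|\nabla p_a|\le Ca^{-1/2}p_{2a}$.

(ii) Put $J_{s,t}\phi:=P_{t-s}\phi-(\int\phi)p_t$. If $|\phi|\le sq_s^2$ and $s\le t$, then
$$|J_{s,t}\phi|\le C\sqrt{s/t}\;q_t. \tag{2.4}$$
This follows from (2.1) for $s\le t/2$, and by bounding the two terms separately for $s>t/2$. Duhamel's formula gives
$$u_t-m_tp_t=J_{t_0,t}u_{t_0}-\int_{t_0}^tJ_{s,t}(u_s^2)\,ds. \tag{2.5}$$
Since $u_s^2\le C(\log s)^{-2}q_s^2$, (ii) follows.

(iii) We have $m_t'=-\|u_t\|_2^2\ge-m_t/t$, so $m_{t/2}\le2m_t$. Therefore $u_t\le P_{t/2}u_{t/2}\le Cm_t/t$ and $(1/m_t)'\le C/t$. With (i), this shows that $m_t$ is of exact order $1/k$.

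By (i) and (ii), for $t_0\le s\le t$,
$$|u_s^2-m_t^2p_s^2|\le C\big(1+\log(t/s)\big)(\log s)^{-3}q_s^2 .$$
As $p_s^2=p_{s/2}/(4\pi s)$, (2.4) and (2.5) yield
$$u_t=m_tp_t-\frac{m_t^2}{4\pi}\int_0^t(p_{t-s/2}-p_t)\frac{ds}s+O(k^{-3})q_t .$$
Moreover,
$$4\pi t\int_0^t\Big(\int p_t(p_{t-s/2}-p_t)\,d\lambda\Big)\frac{ds}s=\int_0^t\frac{ds}{4t-s}=\log\frac43.$$
Consequently
$$\frac d{dk}\frac{4\pi}{m_t}=\frac{4\pi t\|u_t\|_2^2}{m_t^2}=1-2\log\tfrac43\cdot\frac{m_t}{4\pi}+O(k^{-2}).$$
One integration gives $m_t/4\pi=1/k+O(k^{-2}\log k)$. Inserting this and integrating again proves (iii). ∎

**Lemma 2.2.** *Let $\phi$ be bounded and integrable, and put $\Gamma(s):=\int_0^s\|P_a|\phi|\|_\infty da$. Under $\mathbb P_{\theta\lambda}$, the variable $\langle X_s,\phi\rangle$ has variance $2\theta\int_0^s\|P_a\phi\|_2^2da$, and its $j$-th cumulant has modulus at most $j!\,\theta\|\phi\|_1\Gamma(s)^{j-1}$. In particular, for $n,r\ge1$, $\theta\le n^2$ and $s\le e^n$,*
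$$\|\langle X_s,q_r(\cdot-z)\rangle\|_{L^p}\le C_pn^2 . \tag{2.6}$$

*Proof.* By (1.1), the cumulants are $j!\,\theta\int w_j(s)\,d\lambda$, where $w_1(s)=P_s\phi$ and
$$w_j(s)=\sum_{i=1}^{j-1}\int_0^sP_{s-a}\big(w_i(a)w_{j-i}(a)\big)da .$$
Induction gives $|w_j(s)|\le\Gamma(s)^{j-1}P_s|\phi|$. In the setting of (2.6), $\Gamma(s)\le Cn$. ∎

**Lemma 2.3.** *Let $0<\eta<1$. On the set of nonzero measures,*
$$\mathbb N_x(X_t\in\cdot)-(1-\eta)^2\int p_{\eta t}(x-z)\,\mathbb N_z(X_{(1-\eta)t}\in\cdot)\,dz$$
*is a nonnegative measure of total mass $\eta/t$.*

*Proof.* Put $s=\eta t$ and $c=1/(t-s)$. Given $X_s$, the number of clusters starting at time $s$ and alive at time $t$ is Poisson with mean $c\langle X_s,1\rangle$. Linearizing (1.1) at its solution $c/(1+cs)$ gives
$$\mathbb N_x\big[e^{-c\langle X_s,1\rangle}\langle X_s,\phi\rangle\big]=(1+cs)^{-2}P_s\phi(x)=(1-\eta)^2P_s\phi(x).$$
So the subtracted term is the contribution of the event that there is exactly one such cluster. Its mass is $(1-\eta)/t$. ∎

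## 3. Proof of Theorem 1.1

By scaling we may work with balls of radius $1$ at a large time. The proof has four parts.

1. Given that one ball is empty, the mass near it, viewed on a logarithmic time scale, is close to a Brownian bridge.
2. A recursion between scales then describes how the centers of empty balls cluster.
3. The large scales produce the chaos $Z$.
4. Given the large scales, a Poisson approximation applies.

### 3.1. The process conditioned on an empty ball

Fix $\delta:=10^{-3}$. For a large real number $n$ and $v>-n$, put
$$T:=e^n,\qquad\theta:=\frac{n+v}{m_T},\qquad\mathcal H:=\{x:X_T(B(x,1))=0\}.$$
Write $\mathbb P:=\mathbb P_{\theta\lambda}$ and $\mathbb Q=\mathbb Q_{n,v}:=\mathbb P(\,\cdot\mid0\in\mathcal H)$. All estimates below are for $|v|\le n^{1/2+2\delta}$, so that $\theta\le n^2$.

We index time by $\tau\in[0,n-n^{1-\delta}]$. Throughout Section 3, the letters $k$ and $t$ are tied to $\tau$ by
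$$k=n-\tau,\qquad t=e^k .$$
Let $\mu_\tau:=X_{T-t}$ and $\mathcal F_\tau:=\sigma(X_s:s\le T-t)$, and define
$$Y_\tau(x):=\langle\mu_\tau,u_t(\cdot-x)\rangle,\qquad Y_\tau:=Y_\tau(0),\qquad V_\tau:=Y_\tau-k,\qquad\sigma_\tau:=t\langle\mu_\tau,u_t^2\rangle .$$
Then $V_0=v$ and $\mathbb P(x\in\mathcal H\mid\mathcal F_\tau)=e^{-Y_\tau(x)}$.

We use two descriptions of $\mathbb Q$. First, the conditioning deletes the clusters that charge $B(1)$ at time $T$. In particular, (2.6) holds under $\mathbb Q$. The same description applies, given $\mathcal F_\tau$, to the clusters issued from $\mu_\tau$.

Second, by (2.2), $Y_\tau-Y_0-\int_0^\tau\sigma$ is a $\mathbb P$-martingale with bracket $2\int_0^\tau\sigma$. The density $e^{Y_0-Y_\tau}$ of $\mathbb Q$ on $\mathcal F_\tau$ is the stochastic exponential of its negative. By Girsanov's theorem, (2.2) holds under $\mathbb Q$ with the same bracket and the additional drift $-2\int_0^s\langle X_a,u_{T-a}\phi_a\rangle da$. Thus
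$$\beta_\tau:=Y_\tau-Y_0+\int_0^\tau\sigma_s\,ds \tag{3.1}$$
is a $\mathbb Q$-martingale with bracket $2\int_0^\tau\sigma$.

We write $F\prec a$ if $\|F\|_{L^p(\mathbb Q)}\le C_pa$ for every $p$. An event is *negligible* if its $\mathbb Q$-probability is $O(n^{-A})$ for every $A$. Both notions are uniform in $v$, $\tau$ and spatial parameters. Finally, set
$$L:=n^{6\delta},\qquad\eta:=n^{-20},\qquad\rho_k:=ke^{k/2},\qquad N_k:=\lambda(\mathcal H\cap B(\rho_k)).$$

**Lemma 3.1.** *For $|z|\le n^4\sqrt t$,*
$$\sup_{|x|\le n^4\sqrt t}|Y_\tau(x)-Y_\tau|\prec n^{4\delta},\qquad m_t\langle\mu_\tau,p_{\eta t}(\cdot-z)\rangle-Y_\tau\prec n^{4\delta},\qquad\sigma_\tau-\frac{Y_\tau}k\prec n^{4\delta-1}.$$

*Proof.* Let $\phi$ be smooth, with $\int\phi=0$ and $|\phi|\le C(q_t+q_r(\cdot-z))$, where $\eta t\le r\le t$ and $|z|\le2n^4\sqrt t$. We claim that
$$\langle\mu_\tau,\phi\rangle\prec n^{1+\delta}\log n. \tag{3.2}$$
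Under $\mathbb Q$, this variable is the sum of
$$-2\int_0^{T-t}\langle X_{T-t-a},u_{t+a}P_a\phi\rangle\,da$$
and the terminal value of a martingale with bracket $2\int_0^{T-t}\langle X_{T-t-a},(P_a\phi)^2\rangle da$. We always have
$$u_{t+a}\le \frac C{k(t+a)},\qquad |P_a\phi|\le C\big(q_{t+a}+q_{r+a}(\cdot-z)\big).$$
For $a\ge n^{10}t$, (2.1) and $\int\phi=0$ give $|P_a\phi|\le Cn^4\sqrt{t/a}\,q_a$. By (2.6) and Minkowski's inequality, the drift is $\prec k^{-1}n^2\log n$ and the bracket is $\prec n^2\log n$. The Burkholder–Davis–Gundy inequality proves (3.2).

Apply (3.2) to $(u_t(\cdot-z)-u_t)/m_t$ and to $\sqrt t\,\partial_iu_t(\cdot-z)/m_t$. This shows that $Y_\tau(z)-Y_\tau$ and $\sqrt t\,\nabla Y_\tau(z)$ are $\prec n^{2\delta}\log n$. Morrey's inequality on $O(n^8)$ squares of side $\sqrt t$ bounds the $L^p$ norm of the supremum by $C_pn^{8/p+2\delta}\log n$. Taking $p$ large gives the first assertion.

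For the second, take $\phi=p_{\eta t}(\cdot-z)-u_t/m_t$. For the third, take $\phi=u_t^2/\|u_t\|_2^2-u_t/m_t$, and use Lemma 2.1(iii) together with $Y_\tau\prec n^2/k$. ∎

**Lemma 3.2.** *We have $V_\tau/k\prec n^{2\delta-1/2}$ and $\sigma_\tau-1\prec n^{2\delta-1/2}$. Moreover, under $\mathbb Q$ there is an adapted process $\hat V$, distributed as a Brownian bridge of variance parameter $2$ from $v$ at time $0$ to $0$ at time $n$, such that*
$$\sup_{\tau\le n-n^{1-\delta}}|V_\tau-\hat V_\tau|\prec n^{5\delta}.$$

*Proof.* By (3.1),
$$\frac{V_\tau}{n-\tau}=\frac vn+\int_0^\tau\frac{d\beta_s}{n-s}+\int_0^\tau\Big(\frac{Y_s}{n-s}-\sigma_s\Big)\frac{ds}{n-s}.$$
By Lemma 3.1, the supremum of the modulus of the last term is $\prec n^{4\delta-1}\log n$. By (2.6), $\sigma_\tau\prec n^{2\delta}$, so the stochastic integral is $\prec n^\delta k^{-1/2}$. This proves the first bound. The second follows from it and Lemma 3.1.

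The process $\tilde\beta=\int\sigma^{-1/2}d\beta$ is a Brownian motion of variance parameter $2$. Hence
$$\hat V_\tau:=(n-\tau)\Big(\frac vn+\int_0^\tau\frac{d\tilde\beta_s}{n-s}\Big)$$
is the required bridge. Since $|\sqrt\sigma-1|\le|\sigma-1|$, we obtain $\sup|V-\hat V|\prec n^{5\delta/2}+n^{4\delta}\log n$. ∎

**Lemma 3.3.** *Outside a negligible event in $\mathcal F_\tau$,*
$$\mathbb Q\big[\lambda(\{z\in\mathcal H:\rho_k/2\le|z|\le n^4\sqrt t\})\mid\mathcal F_\tau\big]\le e^{L/4-V_\tau}.$$

*Proof.* The cluster description gives
$$\mathbb Q(z\in\mathcal H\mid\mathcal F_\tau)\le\exp\{-Y_\tau(z)+\langle\mu_\tau,u_t\wedge u_t(\cdot-z)\rangle\}.$$
For $|z|\ge\rho_k/2$ we have $u_t\wedge u_t(\cdot-z)\le Ce^{-k/8}q_{4t}$. By (2.6) and Lemma 3.1, outside a negligible event the exponent is at most $-k-V_\tau+L/8$ for all $z$ in the annulus. The annulus has area at most $\pi n^8e^k$. ∎

For a nonincreasing $f:[0,\infty)\to[0,1]$, define
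$$g_n(v):=\mathbb Q_{n,v}[f(N_n)],\qquad v>-n .$$
Adding clusters shrinks $\mathcal H$, so $g_n$ is nondecreasing. The next lemma allows us to restart the conditioned process from a multiple of the Lebesgue measure.

**Lemma 3.4.** *Outside a negligible event in $\mathcal F_\tau$ that does not depend on $f$,*
$$g_k(V_\tau-L/2)-n^{-10}\le\mathbb Q[f(N_k)\mid\mathcal F_\tau]\le g_k(V_\tau+L/2)+n^{-10}.$$

*Proof.* Let $\theta_\pm:=(Y_\tau\pm L/2)/m_t$. By Lemma 3.2 we may assume $0<\theta_\pm\le n^2$. Let $\mathcal R$ be the set of measures that charge $B(\rho_k+1)$ but not $B(1)$, and put
$$I_\nu:=\int\nu(dx)\,\mathbb N_x(X_t\in\cdot\cap\mathcal R).$$
The three quantities to be compared are expectations of one increasing $[0,1]$-valued functional of a Poisson process, with intensities $I_{\theta_-\lambda}$, $I_{\mu_\tau}$ and $I_{\theta_+\lambda}$. It therefore suffices to order these intensities up to measures of mass $n^{-10}$. Define
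$$I^*_\nu:=(1-\eta)^2\int_{B(3\rho_k)}\langle\nu,p_{\eta t}(\cdot-z)\rangle\,\mathbb N_z(X_{(1-\eta)t}\in\cdot\cap\mathcal R)\,dz.$$

For $s\in\{t,(1-\eta)t\}$, cover $B(\rho_k+1)$ by $Ck^2$ balls of radius $\sqrt s$. Then (2.3) gives $\mathbb N_x(X_s\in\mathcal R)\le Ck^2e^{-k/2}q_{4t}(x)$ for $|x|\ge3\rho_k$. By Lemma 2.3, $I_\nu-I^*_\nu$ is a nonnegative measure of mass at most
$$\eta t^{-1}\nu(B(3\rho_k))+Ck^2e^{-k/2}\langle\nu,q_{4t}\rangle .$$
This is $O(n^{-16})$ for $\nu=\theta_\pm\lambda$, and it is $\prec n^{-16}$ for $\nu=\mu_\tau$.

Finally, $I^*_{\theta_-\lambda}\le I^*_{\mu_\tau}\le I^*_{\theta_+\lambda}$ up to measures of mass at most
$$\frac1{tm_t}\int_{B(3\rho_k)}\Big(\big|m_t\langle\mu_\tau,p_{\eta t}(\cdot-z)\rangle-Y_\tau\big|-\frac L2\Big)^+dz .$$
By Lemma 3.1, this has expectation $O(n^{-A})$ for every $A$. ∎

### 3.2. Clustering of empty balls

**Proposition 3.5.** *Let $f:[0,\infty)\to(0,1]$ be nonincreasing and $1$-Lipschitz, with $xf(x)\le1$. There is $c(f)\in(0,\infty)$ such that, uniformly in $|v|\le n^{1/4}$,*
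$$n\,g_n(v)=(c(f)+o(1))\,v^++O(n^{7\delta}).$$

*Proof.* **Step 1: a recursion.** Let $n^{1-\delta}\le\ell\le n/2$ and $h:=n^{7\delta}$. For the bridge $\hat V$ started from $v$, set
$$\Pi g(v):=\mathbb E\big[g(\hat V_{n-\ell});\ \min\nolimits_{[0,n-\ell]}\hat V>0\big].$$
We show that for large $n$ and $|v|\le n^{1/2+2\delta}$,
$$\Pi g_\ell(v-h)-n^{-9}\le g_n(v)\le\Pi g_\ell(v+h)+n^{-9}. \tag{3.3}$$
Call $\tau\in[0,n-\ell]$ a grid time if it is an integer or equals $n-\ell$. Let $E_\pm:=\{\min_{[0,n-\ell]}\hat V>\pm L\}$. These events belong to $\mathcal F_{n-\ell}$.

On $E_+$, outside a negligible event, $V_\tau\ge L/2$ at all grid times. The annuli of Lemma 3.3 at these times cover $B(\rho_n)\setminus B(\rho_\ell)$. Hence $\mathbb Q[(N_n-N_\ell)\wedge1;E_+]=O(n^{-A})$ for every $A$. The Lipschitz property and Lemmas 3.2 and 3.4 now give
$$g_n(v)\ge\mathbb Q[g_\ell(\hat V_{n-\ell}-L);E_+]-n^{-9}.$$
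Moving the starting point of the bridge by $h$ moves it by at least $h\ell/n\ge L$ throughout $[0,n-\ell]$. This proves the lower bound in (3.3). That bound holds beyond an absolute value of $n$, for every nonincreasing $1$-Lipschitz $f$ with values in $[0,1]$.

Since $f(N_n)\le f(N_\ell)$, the same two lemmas give
$$\mathbb Q[f(N_n);E_-]\le\Pi g_\ell(v+h)+2n^{-10}.$$
It remains to treat $E_-^c$. Let
$$E_\tau(x):=\{Y_\tau(z)\le k-L/4\text{ for all }z\in B(x,\sqrt t)\}.$$
The event that the bridge oscillates by more than $L/4$ between consecutive grid times is negligible. So, by Lemmas 3.1 and 3.2, on $E_-^c$ the event $E_\tau(0)$ occurs at some grid time, up to a negligible event.

Let $\Lambda=B(\sqrt T)$ and $N_n(x)=\lambda(\mathcal H\cap B(x,\rho_n))$. For $x\in\Lambda$ we have $N_n(x)\ge\lambda(\mathcal H\cap\Lambda)$. Since $xf(x)\le1$,
$$\int_{\mathcal H\cap\Lambda}f(N_n(x))\mathbf 1_{E_\tau(x)}dx\le\mathbf 1_{\bigcup_{x\in\Lambda}E_\tau(x)}\le e^{-L/4}\int_{B(2\sqrt T)}e^{-Y_\tau(z)}dz .$$
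Take $\mathbb P$-expectations and divide by $\lambda(\Lambda)e^{-Y_0}$. By translation invariance, $\mathbb Q[f(N_n);E_\tau(0)]\le4e^{-L/4}$. Summing over grid times completes the proof of (3.3).

**Step 2: an almost conserved quantity.** Let $\varphi_s(v):=(4\pi s)^{-1/2}e^{-v^2/4s}$. By the reflection principle, $\Pi$ has the kernel
$$\frac{\varphi_{n-\ell}(v-w)-\varphi_{n-\ell}(v+w)}{\varphi_n(v)}\,\varphi_\ell(w),\qquad v,w>0. \tag{3.4}$$
Define $c_n:=\int_0^\infty g_n(v)\,v\varphi_n(v)\,dv$. From (3.4),
$$\int_0^\infty\Pi g_\ell(v)\,v\varphi_n(v)\,dv=c_\ell .$$
For $0<v\le n^{1/2+\delta}$ we have $v\varphi_n(v)\le(1+n^{-1/4})(v+h)\varphi_n(v+h)$. Larger $v$ contribute $O(n^{-A})$ to these integrals. So the upper and lower bounds in (3.3) give, respectively,
$$c_n\le(1+n^{-1/4})c_\ell+n^{-8},\qquad c_\ell\le(1+n^{-1/4})c_n+n^{-8}.$$
Any $n\ge2\ell$ can be joined to $\ell$ by a geometric progression with ratio in $[2,4]$. Iterating along it, we get for large $\ell$ and all $n\ge2\ell$,
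$$c_n\le(1+C\ell^{-1/4})c_\ell+C\ell^{-8},\qquad c_\ell\le(1+C\ell^{-1/4})c_n+C\ell^{-8}. \tag{3.5}$$
The first inequality shows that $c_n$ converges to a finite limit $c(f)$.

The second inequality is uniform in $f$. Fix a large $\ell$ and apply it to $f_0(x):=1\wedge(\pi\rho_\ell^2+1-x)^+$. For this function $g_\ell\equiv1$, so $c_\ell=\sqrt{\ell/\pi}$ and $\liminf_nc_n>0$. Since $f\ge f(\pi\rho_\ell^2+1)f_0$, we conclude that $c(f)>0$.

**Step 3: small starting points.** Take $\ell=n^{1-\delta}$ and $0<v\le2n^{1/4}$. For $w\le\sqrt\ell\log n$, the kernel (3.4) equals $(1+o(1))\,n^{-1}vw\,\varphi_\ell(w)$, uniformly. For larger $w$ it is at most $C\varphi_\ell(w)$. Hence
$$n\,\Pi g_\ell(v)=(c(f)+o(1))v+o(1).$$
As $\Pi g_\ell$ vanishes on $(-\infty,0]$, the proposition follows from (3.3). ∎

### 3.3. The large scales

From now on $v=-\log n+O(1)$, so that $\theta\sim n^2/4\pi$. Let $\tau_1:=\theta^{1/20}$, which is of order $n^{1/10}$. Put
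$$U_\tau(x):=Y_\tau(\sqrt Tx)-Y_0+\tau,\qquad M_\tau(x):=e^{\tau-U_\tau(x)},$$
and, for a fixed rectangle $D$,
$$Z^n_\tau(D):=\int_DU_\tau^+M_\tau\,dx,\qquad W^n_\tau(D):=\int_DM_\tau\,dx .$$
Let $\beta_\tau(x)$ and $\sigma_\tau(x)$ be the analogues of $\beta_\tau$ and $\sigma_\tau$ at the point $\sqrt Tx$. The martingale $M(x)$ is the density process of $\mathbb P(\cdot\mid\sqrt Tx\in\mathcal H)$, which is a translate of $\mathbb Q$. Also
$$U_\tau(0)=V_\tau-v=\beta_\tau+\int_0^\tau(1-\sigma),$$
and Lemma 3.2 gives
$$\int_0^{\tau_1}|\sigma-1|\prec n^{-1/3},\qquad\sup_{\tau\le\tau_1}|\beta_\tau|\prec\sqrt{\tau_1}. \tag{3.6}$$

**Lemma 3.6.** *For large $n$ and $2\le a\le b\le\tau_1$,*
$$\mathbb E\big[|Z^n_b(D)-Z^n_a(D)|\wedge1\big]\le Ca^{-1/5},\qquad\mathbb E\big[(b^{1/4}W^n_b(D))\wedge1\big]\le Cb^{-1/5}.$$

*Proof.* **Step 1: a lower envelope.** Let $\tau\le\tau_1+1$. The variables $\sqrt t\,\partial_iY_\tau(0)$ and $t\,\partial_1\partial_2Y_\tau(0)$ have the form $\langle\mu_\tau,\phi\rangle$ with $\int\phi=0$ and $|\phi|\le Cq_t/k$. They are centered under $\mathbb Q$, by reflection symmetry. Deleting clusters decreases the variance of a Poisson sum. So by Lemma 2.2 and (2.1), their second $\mathbb Q$-moments are at most
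$$C\theta k^{-2}\int_0^\infty\min(1/t,\,t/s^2)\,ds\le C.$$
On a square $\Lambda$ of side $\sqrt t$, every smooth $F$ satisfies
$$\sup_\Lambda|F|\le t^{-1}\int_\Lambda\big(|F|+\sqrt t\,|\partial_1F|+\sqrt t\,|\partial_2F|+t|\partial_1\partial_2F|\big).$$
Apply this to $F=e^{Y_0-Y_\tau(\cdot)}$ on $O(e^\tau)$ squares covering $\sqrt TD$. We obtain $\mathbb E\sup_DM_\tau\le Ce^\tau$.

The process $\sup_DM_\tau$ is a submartingale. By Doob's inequality, the probability that $U_\tau(x)\le-\log(aj^2)$ for some $x\in D$ and $\tau\in[j-1,j]$ is at most $C/(aj^2)$. Hence the event
$$\mathcal E:=\{U_\tau(x)>-5\log(\tau\vee a)\text{ for all }x\in D,\ \tau\le\tau_1\}$$
has $\mathbb P(\mathcal E^c)\le C/a$.

**Step 2: stopping.** For each $x$, which we omit from the notation, define
$$\zeta:=\inf\Big\{\tau:\int_0^\tau|\sigma-1|\ge1\text{ or }U_\tau\ge n\Big\},$$
$$S':=b\wedge\zeta\wedge\inf\{\tau:\beta_\tau\le-7\log(\tau\vee a)\},\qquad S:=S'\wedge\inf\{\tau\ge a:\beta_\tau\le\tau^{1/4}\}.$$
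By (3.6), $\{\zeta\le\tau_1\}$ is negligible. Up to time $\zeta$ we have $|\beta-U|\le1$, $|\langle\beta\rangle_\tau-2\tau|\le2$ and $Y\le3n$. In particular, on $\mathcal E$ we have $S'=b\wedge\zeta$ and $S\wedge a=a\wedge\zeta$ for every $x\in D$.

Under $\mathbb Q$, $\beta$ is a time-changed Brownian motion. So for $a\le s\le b$,
$$\mathbb Q(S'\ge s)\le Cs^{-1/2}\log s,\qquad\text{and hence}\qquad\mathbb Q[(S')^{1/4};S'\ge a]\le Ca^{-1/5}. \tag{3.7}$$

Let $F_\tau:=\beta_\tau M_\tau$. On $\{S<S'\}$ we have $S\ge a$ and $|\beta_S|+\beta_{S'}^-\le C(S')^{1/4}$. Optional stopping gives
$$\mathbb Q[|\beta_{S'}|;S<S']=\mathbb Q[\beta_S+2\beta_{S'}^-;S<S'].$$
Therefore
$$\mathbb E|F_{S'}-F_S|\le\mathbb Q\big[|\beta_{S'}|+|\beta_S|;S<S'\big]\le Ca^{-1/5}. \tag{3.8}$$

**Step 3: a second moment bound.** Let $H_\tau:=(1-\beta_\tau)M_\tau\mathbf 1_{\{a<\tau\le S\}}$, which is bounded. By Itô's formula and the stochastic Fubini theorem, $I:=\int_D(F_S-F_{S\wedge a})dx$ is the integral against $\mathcal M$ of
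$$\psi_\tau(y):=\int_DH_\tau(x)\,u_t(y-\sqrt Tx)\,dx .$$
By the Cauchy–Schwarz inequality,
$$t\langle\mu_\tau,\psi_\tau^2\rangle\le\frac{tm_t}T\int_DH_\tau(x)^2\,Y_\tau(\sqrt Tx)\,dx\le Ce^{-\tau}\int_DH_\tau^2\,dx .$$
Thus
$$\mathbb E[I^2]\le C\int_a^b\mathbb Q\big[(1-\beta_\tau)^2e^{-U_\tau};\tau\le S\big]d\tau\le C\int_a^\infty e^{-\tau^{1/4}/2}d\tau. \tag{3.9}$$

**Step 4: conclusion.** Let $s\in\{a,b\}$. By (3.6), $\mathbb E|F_{s\wedge\zeta}-U_sM_s|\le Cn^{-1/3}$. By (3.7),
$$\mathbb E[W^n_s(D);\mathcal E]\le C\,\mathbb Q(S'\ge s\text{ or }\zeta<s)\le Cs^{-1/2}\log s .$$
On $\mathcal E$ we also have $\int_DU_s^-M_s\,dx\le5W_s^n(D)\log s$. Together with (3.8) and (3.9), these bounds prove the first assertion. The second follows from the last display with $a=b$. ∎

**Lemma 3.7.** *The limit $Z(D)$ exists in probability and lies in $(0,\infty)$ a.s. Moreover, $Z^n_{\tau_1}(D)\to Z(D)$ in law as $\theta\to\infty$. The convergence holds jointly for finitely many rectangles and choices $n=n_j(\theta)$, when all the processes are obtained from one SBM by scaling.*

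*Proof.* For fixed $\tau=a$, define
$$G^\theta_a(x):=\sqrt{4\pi/\theta}\,\big(\langle\mu_a,p_t(\cdot-\sqrt Tx)\rangle-\theta\big).$$
After scaling to $T=1$, this field does not depend on $n$. By (2.2) it has exactly the covariance of $G$. By Lemma 2.2, cumulants of order $j\ge3$ are $O(\theta^{1-j/2})$; joint cumulants obey the same bound, by Hölder's inequality under the cluster intensity. So the finite-dimensional laws of $G^\theta$ converge to those of $G$.

By Lemma 2.1,
$$\mathbb EU_a(x)=\theta(m_t-m_T)+a\to2a,\qquad |u_t-\sqrt{4\pi/\theta}\,p_t|=o(1/n)\,q_t .$$
Hence $U_a(x)-G^\theta_a(x)-2a\to0$ in $L^2$, uniformly in $x$. Approximating by Riemann sums, we get
$$\int_D\Phi(U_a)\,dx\to\int_D\Phi(G_a+2a)\,dx$$
jointly in law, for bounded Lipschitz functions $\Phi$. Take $\Phi(u)=u^+e^{a-u}$, and also truncations of $e^{a-u}$. Lemma 3.6 then shows that $Z_a(D)$ is Cauchy in probability, that $W_a(D):=\int_De^{-G_a-a}dx\to0$ in probability, and that the stated convergence in law holds.

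To prove positivity, we repeat Step 3 above for the Gaussian field, with $\beta=G_\tau+2\tau$ and $M=e^{-G_\tau-\tau}$. Under the measure tilted by $M$, $\beta$ is a Brownian motion of variance parameter $2$. For $\alpha>0$, let $S$ be the first time that $\alpha+\beta_\tau\le\tau^{1/4}$, and put
$$J_b:=\int_D(\alpha+\beta_{S\wedge b})M_{S\wedge b}\,dx .$$
This has mean $\alpha\lambda(D)$. The covariance of $dG_\tau$ has spatial integral $8\pi e^{-\tau}d\tau$, so $J_b$ is bounded in $L^2$ as in (3.9).

The time $S$ is at most the hitting time of $-\alpha$. So the points with $S\le b$ contribute to $J_b$ a nonnegative amount with mean at most $C\sqrt\alpha\,\lambda(D)$. The other points contribute at most $Z_b(D)+\alpha W_b(D)$. For large $\alpha$, the Paley–Zygmund inequality gives $\mathbb P(Z(D)>0)>0$.

Finally, fix $a$ and let $K=\sup_D|G_a|$. Replacing $G_b$ by $G_b-G_a$ in $Z_b(D)$ gives a variable between $e^{-K}(Z_b-KW_b)$ and $e^K(Z_b+KW_b)$. Let $b\to\infty$ along a sequence with almost sure convergence. We see that $\{Z(D)>0\}$ is independent of $(G_s)_{s\le a}$ for every $a$. Its probability is therefore $1$. ∎

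### 3.4. Completion of the proof

**Proof of Theorem 1.1.** **Step 1: the parameters.** For each $j$, rescale the process so that the radius $r_j\varepsilon_\theta$ becomes $1$. Time $1$ becomes $T=e^n$, where
$$n=n_j=h+4\gamma\log h-2\log r_j,\qquad h:=\sqrt{4\pi\theta}.$$
By Lemma 2.1(iii),
$$\theta m_T=2h-n+2\log\tfrac43\,\log n-c_0+o(1).$$
Since $8\gamma=1+2\log\frac43$, it follows that
$$v=-\log n+4\log r_j-c_0+o(1),\qquad Te^{-Y_0}=e^{-v}\sim n\,e^{c_0}r_j^{-4}. \tag{3.10}$$
Let $\mathcal A_j:=\lambda(\mathcal H\cap\sqrt TD_j)$, measured in these units. We compute the limit of $\mathbb Ee^{-\xi\sum_j\mathcal A_j}$ for fixed $\xi\ge1$. From now on $\tau=\tau_1$. The $\sigma$-field $\mathcal F:=\mathcal F_{\tau_1}$ is the same for all $j$.

**Step 2: conditional independence.** In $\sqrt TD_j$, place squares $\Lambda$ of side $n^3\sqrt t$ whose $\rho_k$-neighbourhoods are disjoint and contained in $\sqrt TD_j$. We can do this so that the sets
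$$\Lambda^\circ:=\{x:B(x,\rho_k)\subset\Lambda\}$$
cover all but a fraction $O(n^{-2})$ of $\sqrt TD_j$. By (3.10), the part of $\mathcal H\cap\sqrt TD_j$ outside these sets has expected area $O(1/n)$.

Consider the clusters issued from $\mu_{\tau_1}$ that start outside the $\rho_k$-neighbourhood of some $\Lambda$ and charge its $1$-neighbourhood at time $T$. By (2.3), their expected number is at most $Cn^9e^{\tau_1-k}$, which tends to $0$. Without them, the sets $\mathcal H\cap\Lambda$, over all squares and all $j$, are independent given $\mathcal F$. Hence
$$\mathbb Ee^{-\xi\sum_j\mathcal A_j}=\mathbb E\prod_\Lambda(1-\pi_\Lambda)+o(1),\qquad\pi_\Lambda:=\mathbb E\big[1-e^{-\xi\lambda(\mathcal H\cap\Lambda)}\mid\mathcal F\big]. \tag{3.11}$$

**Step 3: the sum of the $\pi_\Lambda$.** The function $f(x):=(1-e^{-\xi x})/(\xi^2x)$, with $f(0)=1/\xi$, satisfies the assumptions of Proposition 3.5. Write $\mathbb Q^x:=\mathbb P(\cdot\mid x\in\mathcal H)$. Then
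$$\pi_\Lambda=\xi^2\int_\Lambda e^{-Y_{\tau_1}(x)}\,\mathbb Q^x\big[f(\lambda(\mathcal H\cap\Lambda))\mid\mathcal F\big]dx .$$

Put $V(x):=Y_{\tau_1}(x)-k$. Call $x$ good if it lies in some $\Lambda^\circ$, if $|V(x)|\le n^{1/5}$, and if the conclusions of Lemmas 3.3 and 3.4, translated to $x$, hold. The last two conditions fail with negligible $\mathbb Q^x$-probability. By (3.6) and (3.10), the expected contribution of the other points to $\sum\pi_\Lambda$ and to $Z^n_{\tau_1}(D_j)$ tends to $0$.

For good $x\in\Lambda$ we claim that
$$n\,\mathbb Q^x\big[f(\lambda(\mathcal H\cap\Lambda))\mid\mathcal F\big]=(c(f)+o(1))\,U^+_{\tau_1}(x/\sqrt T)+O(n^{7\delta}).$$
The upper bound follows from $B(x,\rho_k)\subset\Lambda$, Lemma 3.4 and Proposition 3.5. If $V(x)\ge L$, the lower bound follows in the same way, because Lemma 3.3 controls $\mathcal H\cap\Lambda\setminus B(x,\rho_k)$. If $V(x)<L$, the main term is $O(n^{7\delta})$ and the lower bound is trivial.

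By Lemma 3.6, $n^{7\delta}W^n_{\tau_1}(D_j)\to0$ in probability. Put $\kappa(\xi):=\xi^2e^{c_0}c(f)\in(0,\infty)$. Using (3.10), we obtain
$$\sum_\Lambda\pi_\Lambda-\kappa(\xi)\sum_jr_j^{-4}Z^{n_j}_{\tau_1}(D_j)\to0\quad\text{in probability}.$$

Good points with $V(x)\ge L$ contribute at most $\xi^2n^6e^{-L}$ to any single $\pi_\Lambda$. The total contribution of all other points tends to $0$ in probability. So $\max_\Lambda\pi_\Lambda\to0$ in probability. Now (3.11) and Lemma 3.7 give
$$\lim_{\theta\to\infty}\mathbb Ee^{-\xi\sum_j\mathcal A_j}=\mathbb Ee^{-\kappa(\xi)\Sigma},\qquad\Sigma:=\sum_jr_j^{-4}Z(D_j). \tag{3.12}$$

**Step 4: from areas to radii.** If $R_1(D_j)<r_j\varepsilon_\theta$, then $\mathcal A_j=0$. Suppose instead that $R_1(D_j)\ge(1+s)r_j\varepsilon_\theta$ for a fixed $s>0$. Then $\mathcal H$ contains a disc of radius $s$ centered in $\sqrt TD_j$, so $\mathcal A_j\ge\pi s^2/4$ for large $\theta$.

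Let $\mathsf p_\theta$ be the probability in the theorem. Apply (3.12) with the radii $r_j$ and with the radii $r_j/(1+s)$. This gives
$$\mathbb Ee^{-\kappa(\xi)(1+s)^4\Sigma}-e^{-\xi\pi s^2/4}\le\liminf_{\theta\to\infty}\mathsf p_\theta\le\limsup_{\theta\to\infty}\mathsf p_\theta\le\mathbb Ee^{-\kappa(\xi)\Sigma}.$$

By (3.12), $\kappa(\xi)$ is nondecreasing, so it has a limit $\kappa\in(0,\infty]$. If $\kappa$ were infinite, the upper bound and $\Sigma>0$ would give $\mathsf p_\theta\to0$ for all radii. But the lower bound with $\xi=s=1$ is positive when the radii are large. Thus $\kappa<\infty$. Letting $\xi\to\infty$ and then $s\to0$ proves the theorem. ∎

## 4. Proof of Theorem 1.2

We compare the two initial conditions in total variation.

**Proof of Theorem 1.2.** Let $O$ be the $\sqrt t$-neighbourhood of $\bigcup_j\sqrt tD_j$, and let $\chi(x):=\mathbb N_x(X_t(O)>0)$. Then $\chi\le1/t$, and $\int\chi\,d\lambda\le C$ by (2.3).

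Under $\mathbb P_{\theta\lambda}$, the clusters charging $O$ at time $t$ form a Poisson process with intensity
$$\theta\int\mathbb N_x(\,\cdot\,;X_t(O)>0)\,dx .$$
Under $\mathbb P_{\mathrm{PRM}(\theta\lambda)}$, an initial atom at $x$ produces a Poisson number of such clusters, with mean $\chi(x)$. The atoms producing exactly one yield a Poisson process of clusters with intensity
$$\theta\int e^{-\chi(x)}\,\mathbb N_x(\,\cdot\,;X_t(O)>0)\,dx .$$
The expected number of atoms producing two or more is at most $\theta\int\chi^2d\lambda$. So the total variation distance between the two laws of $X_t|_O$ is at most
$$2\theta\int\chi^2d\lambda\le C\theta/t\to0 .$$
For large $\theta$, the events $\{R_t(\sqrt tD_j)<r_j\varepsilon_\theta\sqrt t\}$ depend only on $X_t|_O$. The first assertion now follows from scaling and Theorem 1.1.

Under (1.2) we have $\theta\to\infty$ and $\theta/t\to0$. Since $4\gamma=\frac12+\log\frac43$, we also have $(\varepsilon_\theta\sqrt t)^{-1}\to e^{y/2}$. The limiting distribution function is continuous, so the second assertion is the first one with $r=e^{y/2}$. ∎
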